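\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\C}{\mathbf C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\tB}{\widetilde B}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbf P}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title{On the degrees of covariants defining coincident root loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{15.5cm}{\small
{\sc Abstract:} Let $\lambda$ be a partition with $n$ parts. Cayley's problem asks for covariants which vanish on a binary form exactly when it factors with the multiplicities $\lambda$. We prove that if no part equals $1$, then one of these covariants must have degree at least the number of distinct subset sums of $\lambda$. For a generic partition we prove a nearly matching upper bound, so that the least sufficient degree is $2^{\,n+O(\sqrt n)}$. The same estimate holds for forms in any number of variables, and for the number of generators of the algebra of weighted power sums. The equations are constructed one root at a time, by means of a Brian\c{c}on--Skoda theorem on the resultant hypersurface.}

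\bigskip
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}\label{intro.examples}
Consider a complex binary form
\[ F=\sum_{j=0}^d a_j\,x_1^{d-j}x_2^j. \]
Here are three classical criteria for $F$ to factor in a prescribed way. The form is a power of a linear form exactly when its Hessian vanishes, and the Hessian has degree $2$ in the $a_j$. It is a power of a form of order $r$ exactly when Hilbert's covariant \cite{Hilbert} vanishes, and that covariant has degree $r+1$. A quintic can be written as $L_1^3L_2^2$ exactly when a covariant of degree $4$ found by Cayley \cite{Cayley} vanishes (see \cite[\S 6]{Ch}).

In general, fix a partition $\lambda=(\lambda_1,\dots,\lambda_n)$ of $d$. The \emph{coincident root locus}
\[ X_\lambda=\{\,[L_1^{\lambda_1}\cdots L_n^{\lambda_n}]: L_i \text{ linear}\,\}\subseteq \P^d \]
has dimension $n$. Let $\delta(\lambda)$ be the least $k$ such that $X_\lambda$ is the zero locus of some forms of degree $\le k$ in the $a_j$. Since the ideal of $X_\lambda$ is $SL_2$-stable, these forms may be taken to be the coefficients of covariants. We want to know how large $\delta(\lambda)$ is.

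\subsection{}
The problem of finding equations for $X_\lambda$ goes back to \cite{Cayley}, and the answer is known for a few shapes. Weyman \cite{Weyman} showed that the ideal is generated in degrees $\le 4$ when $\lambda=(p,1^{d-p})$ with $p>d/2$. Abdesselam and Chipalkatti \cite{AC2} obtained the same bound for partitions with two parts. For $n$ equal parts, they proved that Hilbert's covariant defines $X_\lambda$ as a scheme, and conjectured that the ideal is generated in degree $n+1$ (see \cite{AC1}). Raicu, Sam, Weyman and Yang \cite{RSWY} have recently proved this conjecture, and they describe the case of an arbitrary partition as largely open. A complex which computes each graded piece of the ideal is constructed in \cite{Ch}.

In the cases just listed, and also for the discriminant, the degrees are at most $2n$. This turns out to be far from typical. For $I\subseteq[n]=\{1,\dots,n\}$ write $\lambda_I=\sum_{i\in I}\lambda_i$, and let
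\[ \Sigma=\{\lambda_I: I\subseteq [n]\},\qquad \sigma(\lambda)=|\Sigma|. \]
The three degrees $2,\ r+1,\ 4$ in \S\ref{intro.examples} are precisely the corresponding values of $\sigma(\lambda)$. From now on $n\ge 2$.

\begin{Theorem}\label{thm.all}\sl
Let $\lambda'$ be obtained from $\lambda$ by deleting the parts equal to $1$, and assume that it is nonempty. Then
\[ \sigma(\lambda')\le\delta(\lambda)\le n^3\,2^n\,\sigma(\lambda). \]
\end{Theorem}

The two inequalities are proved in \S\ref{sec.lower} and \S\ref{sec.all}. The first one also bounds from below the largest degree of a minimal generator of the ideal, and hence its regularity.

\subsection{}
Call $\lambda$ \emph{generic} if
\begin{equation}\label{generic}
\lambda_I+\lambda_J=\lambda_K \quad\text{holds only when $K$ is the disjoint union of $I$ and $J$.}
\end{equation}
Examples are $(3,2)$ and $(3^n,\dots,9,3)$. The condition excludes finitely many hyperplanes, so for fixed $n$ the proportion of generic partitions tends to $1$ as $d\to\infty$. A generic partition has $\sigma(\lambda)=2^n$. Our main result says that the subset sums then account for the whole exponential growth of $\delta$.

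\begin{Theorem}\label{thm.main}\sl
If $\lambda$ is generic and has no part equal to $1$, then
\[ 2^n\le\delta(\lambda)\le 2\,n^5\,6^{\sqrt n}\;2^n. \]
If $\lambda$ is generic and has a part equal to $1$, the same holds with $2^{n-1}$ on the left.
\end{Theorem}

The proof occupies \S\ref{sec.generic}. Neither bound depends on $d$. In \S\ref{sec.transfer} we show that the analogous locus of forms in any number of variables requires exactly the same degree.

\subsection{}
The open subset $a_0\neq0$ of $X_\lambda$ has co-ordinate ring
\[ A_\lambda=\C[\,\lambda_1z_1^k+\dots+\lambda_nz_n^k: k\ge1\,]\subseteq\C[z_1,\dots,z_n]. \]
This algebra makes sense for complex $\lambda_i$, and so does (\ref{generic}). Let $g(\lambda)$ be its minimal number of generators. For a partition, this is the dimension of the Zariski tangent space to $X_\lambda$ at $[x_1^d]$. Brookner, Corwin, Etingof and Sam raised the question of how many power sums are needed for generic $\lambda$ (see \cite[Remark 2.7]{BCES}).

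\begin{Theorem}\label{thm.sums}\sl
For generic $\lambda\in\C^n$, the algebra $A_\lambda$ is generated by the power sums with $k\le 2\,n^6\,6^{\sqrt n}\,2^n$, and $g(\lambda)\ge 2^n-1$.
\end{Theorem}

This is proved in \S\ref{sec.sums}. The closest earlier work is by Spink and Tseng \cite{ST}, who give explicit recursions for the weighted power sums. As far as we recall, the value $2^n-1$ is also proposed there, and we claim no novelty for the easy inequality $g(\lambda)\ge 2^n-1$.

\subsection{}
All the proofs treat the multiplicities of the roots as variables. For the lower bound one such variable is enough. For the upper bounds, we begin with an equation which is valid on the forms in $X_\lambda$ with at most $m$ roots, and correct it so that it becomes valid for $m+1$ roots. The Brian\c{c}on--Skoda theorem reduces the existence of the correction to an inequality between orders of vanishing along arcs. That inequality is a combinatorial statement about the tree which records how the roots collide.

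\section{Preliminaries}

Except where $X_\lambda$ or $\delta(\lambda)$ is mentioned, the $\lambda_i$ may be any nonzero complex numbers with sum $d\neq0$.

\subsection{Distributions and relations}
A \emph{distribution of size $m$} over a field containing $\C$ is a tuple
\[ \mu=(z_1,\dots,z_m;\,s_1,\dots,s_m),\qquad z_i \text{ distinct},\quad \textstyle\sum s_i=d. \]
We call the $z_i$ roots and the $s_i$ multiplicities, and write $s_S=\sum_{i\in S}s_i$. Let $\Lambda=\C[p_1,p_2,\dots]$, where $p_k$ has weight $k$. An element of $\Lambda$ is evaluated at $\mu$ by setting $p_k=\sum s_iz_i^k$.

A \emph{relation} is a homogeneous element of $\Lambda$ which vanishes at every complex distribution $(z_1,\dots,z_n;\lambda_1,\dots,\lambda_n)$. By continuity, it vanishes also when some of the $z_i$ coincide. A complex distribution is \emph{forbidden} if $2\le m\le n$, all the $s_i$ are nonzero, and there is no partition $[n]=I_1\sqcup\dots\sqcup I_m$ with $s_i=\lambda_{I_i}$ for all $i$. Let $\omega(\lambda)$ be the least $w$ such that, for every forbidden distribution, some relation of weight $\le w$ does not vanish there.

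\begin{Lemma}\label{lem.omega}\sl
For a partition $\lambda$, we have $\delta(\lambda)\le\max\,(2n,\omega(\lambda))$.
\end{Lemma}
\demo Suppose that $[F]\notin X_\lambda$, and that $F$ has $m$ distinct roots. The greatest common divisor of the partial derivatives $F_{x_1},F_{x_2}$ has order $d-m$. Hence the map $(G,H)\mapsto GF_{x_1}+HF_{x_2}$, on pairs of forms of order $n-1$, is injective exactly when $m>n$. In that case one of its $2n\times 2n$ minors separates $F$ from $X_\lambda$.

If $m\le n$, change variables and rescale so that $F=\prod(x_1-z_ix_2)^{s_i}$. This gives a forbidden distribution. By Newton's identities, $p_k$ is a polynomial of degree $\le k$ in the $a_j/a_0$. Hence a relation of weight $w$, multiplied by $a_0^w$, is a form of degree $w$ vanishing on $X_\lambda$. \qed

\subsection{The rings $B_m$}\label{sec.Bm}
For $m\ge2$, consider the generic polynomials
\[ Q=x^m+q_1x^{m-1}+\dots+q_m,\qquad P=d\,x^{m-1}+b_1x^{m-2}+\dots+b_{m-1}. \]
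Let $B_m=\C[q_1,\dots,q_m,b_1,\dots,b_{m-1}]$, where $q_i$ and $b_i$ have weight $i$. Writing $Q=\prod(x-z_i)$, we identify $B_m$ with the subring of $\tB_m=\C[z_1,\dots,z_m,b_1,\dots,b_{m-1}]$ which is symmetric in the $z_i$.

A distribution determines a pair $(Q,P)$ by
\[ \frac PQ=\sum_i\frac{s_i}{x-z_i}=\sum_{k\ge0}p_k\,x^{-k-1}\qquad (p_0=d), \]
so elements of $\tB_m$ can be evaluated at distributions. The same expansion defines a graded homomorphism $\Lambda\to B_m$, written $\Phi\mapsto\Phi^{(m)}$. The coefficients $q_i$ together with $p_1,\dots,p_{m-1}$ generate $B_m$. The resultant
\[ \rho_m=\prod_iP(z_i)=\pm\,s_1\cdots s_m\prod_{i<j}(z_i-z_j)^2 \]
has weight $m(m-1)$.

For a partition $\pi$ of the set $[m]$, let $r_\pi$ be the product of the differences $z_i-z_j$ over the unordered pairs in different blocks, taken with any sign. Let $r_S=\prod_{i\in S,\,j\notin S}(z_i-z_j)$. The function $s_S=\sum_{i\in S}P(z_i)/Q'(z_i)$ has weight $0$, and at most a simple pole along each diagonal $z_i=z_j$. By symmetry there is no pole if $i,j$ are both in $S$ or both outside it. Hence
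\begin{equation}\label{denominator} r_S\,s_S\in\tB_m. \end{equation}

\subsection{Arcs}
Let $v$ be the valuation on the field of complex Puiseux series in $t$, and $\cO$ its valuation ring. An \emph{arc} is a distribution over this field such that $Q$ and $P$ have coefficients in $\cO$. Then the $z_i$ lie in $\cO$, although the $s_i$ need not. A complex distribution is a constant arc. For an ideal $\fa\subseteq B_m$, put $v(\fa(\mu))=\min_{f\in\fa}v(f(\mu))$.

An \emph{extension} $\mu^+$ of an arc $\mu$ is obtained by appending a new root $z_{m+1}\in\cO$ of multiplicity $0$. This multiplies $Q$ and $P$ by $x-z_{m+1}$, and leaves all the $p_k$ unchanged. Every arc whose last multiplicity is $0$ is an extension.

\section{The lower bound}\label{sec.lower}

\subsection{}
First assume that no part of $\lambda$ equals $1$. (Here we allow $n=1$.) Write $F_s=x_1^{d-s}(x_1+x_2)^s$. Then $[F_s]\in X_\lambda$ for all $s\in\Sigma$, whereas $[F_1]\notin X_\lambda$. We claim that a form $T$ of degree $k$, which vanishes on $X_\lambda$ but not at $F_1$, has $k\ge\sigma(\lambda)$.

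Since the ideal of $X_\lambda$ is stable under the diagonal torus, we may assume that $T$ is isobaric of weight $w$, where $a_j$ has weight $j$. The only nonzero coefficients of $F_1$ are $a_0$ and $a_1$. Hence $T$ contains the monomial $a_0^{k-w}a_1^w$, and so $w\le k$. Now substitute $a_j=\binom sj$ in $T$. The result is a polynomial in $s$ of degree $\le w$, which is nonzero at $s=1$ and vanishes on $\Sigma$. Therefore $\sigma(\lambda)\le w\le k$.

\subsection{}
Now let $\lambda=(\lambda',1^j)$, and let $F_1$ be as above but of order $d-j$. Choose a product $H$ of $j$ distinct linear forms, coprime to $F_1$. Then $HF_1$ has more than $j$ simple roots, so it is not in $X_\lambda$. If $T$ separates it from $X_\lambda$, then $G\mapsto T(HG)$ separates $F_1$ from $X_{\lambda'}$. Thus $\deg T\ge\sigma(\lambda')$.

A generic partition has at most one part equal to $1$, so this proves the lower bounds in both Theorem~\ref{thm.all} and Theorem~\ref{thm.main}. \qed

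\section{Adding one root at a time}

\subsection{}
The following lemma supplies the correction terms.

\begin{Lemma}\label{lem.hankel}\sl
For homogeneous $f\in B_m$, there is a homogeneous $\Psi\in\Lambda$ with $\Psi^{(m)}=\rho_mf$. It vanishes at every distribution of size less than $m$.
\end{Lemma}
\demo For $0\le k_1<\dots<k_m$, we have
\[ \det\,(p_{i-1+k_j})_{i,j}=s_1\cdots s_m\,\det\,(z_l^{\,i-1})_{i,l}\,\det\,(z_l^{\,k_j})_{l,j}. \]
This is $\pm\rho_m$ times an arbitrary Schur polynomial in the $z_l$. Hence the image of $\Lambda$ contains $\rho_m\,\C[q_1,\dots,q_m]$. It also contains the $p_k$, and therefore all of $\rho_mB_m$. A smaller distribution can be padded with roots of multiplicity $0$, and then $\rho_m$ vanishes on it. \qed

\subsection{}
Next we need a Brian\c{c}on--Skoda theorem for the hypersurface $\rho_m=0$. Such theorems are known for $F$-pure and Du Bois rings (see \cite{WZ,MMRS}). We include a proof, which combines the characteristic $p$ argument of Hochster and Huneke \cite{HH} with the splitting attached to a squarefree initial term (cf.\ \cite{Knutson}).

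\begin{Lemma}\label{lem.BS}\sl
Let $\fa\subseteq B_m$ be an ideal, $f\in B_m$ and $k\ge1$. Suppose that
\[ v(f(\mu))\ge(k+2m-1)\;v(\fa(\mu)) \]
for every arc $\mu$ of size $m$ with $s_m=0$. Then $f\in\fa^k+(\rho_m)$.
\end{Lemma}
\demo Replace $q_i$ by $t^{i^2}q_i$ and $b_i$ by $t^{i^2+i}b_i$, and put $q_0=1$, $b_0=d$. By the Newton polygon, the roots of $Q$ have leading terms $-t^{2i-1}q_i/q_{i-1}$. The unique term of least valuation in $P(z_i)$ is the one involving $b_{i-1}z_i^{m-i}$. Hence the initial form of $\rho_m$ is the squarefree monomial
\begin{equation}\label{initial} \pm\,d\;b_1\cdots b_{m-1}\;q_1\cdots q_{m-1}. \end{equation}
In particular $\rho_m$ is reduced. Its zero locus consists of the pairs $(Q,P)$ with a common root, so it is irreducible, and $Q$ has distinct roots at a general point of it.

Let $E=B_m/(\rho_m)$ and $\ell=2m-1=\dim E+1$. The valuative criterion for integral dependence need only be tested on arcs whose generic point lies in a given dense open set. Indeed, it is enough to take arcs through general points of the exceptional divisors of the normalised blow-up (see \cite[Ch.~10]{HS}). Hence $f$ is integral over $\fa^{k+\ell}E$. Let $\fb$ be generated by $\ell$ general linear combinations of generators of $\fa$. These generate the pullback of $\fa E$ to its blow-up, so $f$ is also integral over $\fb^{k+\ell}E$.

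Suppose that $f\notin\fb^kE$. Spread out the data over a finitely generated subring of $\C$ containing $d^{\pm1}$. By generic freeness, there is a finite residue field $\kappa$ over which the equation of integral dependence holds, and still $f\notin\fb^kE$. We now work over $\kappa$.

Let $N$ be a large power of $|\kappa|$. For a constant $C$ independent of $N$, we have
\[ f^N\in\fb^{(k+\ell)(N-C)}E\subseteq\fb^{(k+\ell-1)N}E. \]
Since $\fb$ has $\ell$ generators, the pigeonhole principle gives an identity
\begin{equation}\label{frobenius} f^N=\sum_j u_j^N\,f_j+\rho_m\,f_0,\qquad u_j\in\fb^k. \end{equation}

Write $y_1,\dots,y_\ell$ for the variables of $B_m$. Let $\mathrm{Tr}$ be the $\kappa$-linear map which sends $\prod y_i^{N\alpha_i+N-1}$ to $\prod y_i^{\alpha_i}$, and all other monomials to $0$. Define
\[ \phi(h)=\mathrm{Tr}\,\big((q_m\rho_m)^{N-1}h\big). \]
Then $\phi(u^Nh)=u\,\phi(h)$, and $\phi$ maps the ideal $(\rho_m)$ into itself. The polynomial $q_m\rho_m$ has the same weight as $y_1\cdots y_\ell$, so $\phi(1)$ is the coefficient of $(y_1\cdots y_\ell)^{N-1}$ in $(q_m\rho_m)^{N-1}$. By (\ref{initial}), it equals $(\pm d)^{N-1}=1$. Applying $\phi$ to (\ref{frobenius}), we get $f\in\fb^k+(\rho_m)$, a contradiction. \qed

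\subsection{Compatible ideals}
We say that homogeneous ideals $\fa_m\subseteq B_m$, for $2\le m\le n$, are \emph{compatible} if
\begin{itemize}
\item[(C1)] $\fa_n$ vanishes at every complex distribution $(z_1,\dots,z_n;\lambda_1,\dots,\lambda_n)$, and
\item[(C2)] $v(\fa_{m+1}(\mu^+))\le v(\fa_m(\mu))$ for every arc $\mu$ of size $m$, $2\le m<n$, and every extension $\mu^+$ of it.
\end{itemize}

\begin{Proposition}\label{prop.lift}\sl
Let the $\fa_m$ be compatible. Suppose that for every forbidden distribution $\mu$, of size $m$ say, some homogeneous $f\in\fa_m$ of weight $\le w$ is nonzero at $\mu$. Then $\omega(\lambda)\le n^2(w+1)$.
\end{Proposition}
\demo Fix $\mu$ and $f$, and let $k_j=n^2-j^2+1$. For $m\le j\le n$ we will construct homogeneous $\Phi_j\in\Lambda$, all of the same weight, such that
\[ \Phi_j^{(j)}\in\fa_j^{\,k_j}\qquad\text{and}\qquad\Phi_j(\mu)\neq0. \]
By Lemma~\ref{lem.hankel}, choose $\Phi_m$ with $\Phi_m^{(m)}=\rho_mf^{k_m}$. Its weight is at most $n^2(w+1)$, and it is nonzero at $\mu$ because all the multiplicities of $\mu$ are nonzero.

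Suppose that $\Phi_j$ has been found, with $j<n$. For any arc $\alpha$ of size $j$ and any extension $\alpha^+$, condition (C2) gives
\[ v(\Phi_j(\alpha^+))=v(\Phi_j(\alpha))\ge k_j\,v(\fa_j(\alpha))\ge k_j\,v(\fa_{j+1}(\alpha^+)). \]
Since $k_j=k_{j+1}+2(j+1)-1$, Lemma~\ref{lem.BS} provides a homogeneous $h$ such that
\[ \Phi_j^{(j+1)}-\rho_{j+1}h\in\fa_{j+1}^{\,k_{j+1}}. \]
Lift $\rho_{j+1}h$ to $\Psi\in\Lambda$ by Lemma~\ref{lem.hankel}, and put $\Phi_{j+1}=\Phi_j-\Psi$. This does not change the value at $\mu$. Finally $k_n=1$, so $\Phi_n$ is a relation by (C1). \qed

\subsection{}
Our ideals will be defined by prescribing orders of vanishing. Let $\nu$ be a function from arcs of size $m$ to $[0,\infty]$. Assume that it is unchanged by relabelling, and by multiplying all the roots by a nonzero complex number. Then
\[ \fa(\nu)=\{f\in B_m: v(f(\mu))\ge\nu(\mu)\ \text{for all arcs }\mu\} \]
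is a homogeneous ideal. The next lemma, a form of Lagrange interpolation, produces elements of $\fa(\nu)$ from polynomials which are only partly symmetric.

\begin{Lemma}\label{lem.sym}\sl
Let $\pi$ be a partition of $[m]$. Let $f\in\tB_m$ be homogeneous, symmetric within each block of $\pi$, and such that $v(f)\ge\nu$ on all arcs. Then for every arc $\mu$ there is a homogeneous $f'\in\fa(\nu)$ with
\[ v(f'(\mu))\le v(f(\mu))+v(r_\pi(\mu)), \]
whose weight exceeds that of $f$ by at most $\binom m2$.
\end{Lemma}
\demo Order the blocks, introduce new variables $y_1,\dots,y_m$, and let $U=\prod(z_i-y_j)$, the product being over all pairs with $i$ in an earlier block than $j$. Sum the translates of $fU$ under permutations of the $z_i$, taking one permutation from each coset of the subgroup which preserves every block. The coefficients of this sum, seen as a polynomial in the $y_j$, are homogeneous elements of $\fa(\nu)$ of the permitted weights.

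Now put $y_j=z_j$. A permutation which does not preserve every block moves some index to a later block, and so its term vanishes. The sum therefore becomes $\pm f\,r_\pi$. Since the $z_j$ lie in $\cO$, one of the coefficients has the required valuation. \qed

\subsection{Arbitrary partitions}\label{sec.all}
We can now finish the proof of Theorem~\ref{thm.all}. It is also a simple model for the argument of the next section. Write $\sigma=\sigma(\lambda)$.

For a partition $\pi$ of $[m]$, let $\Gamma_\pi$ be the set of tuples $(\lambda_{I_B})_{B\in\pi}$, where the $I_B$ are disjoint, possibly empty, and have union $[n]$. For an arc, put
\[ \eps_\pi=\max\Big(0,\ \max_{\gamma\in\Gamma_\pi}\ \min_{B\in\pi}v(s_B-\gamma_B)\Big). \]
Let $D=n\sigma+1$ and $c_m=(2^{n-m+1}-2)\,D$, so that $c_m=2(c_{m+1}+D)$. Define
\[ \nu_m=\min_\pi\,\big(\eps_\pi+c_m\,v(r_\pi)\big),\qquad\fa_m=\fa(\nu_m). \]
Condition (C1) holds, since $\nu_n=\infty$ at the distributions in question.

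Given $\mu$ and $\pi$, there is a polynomial $G$ of degree $\le n\sigma$ in the $s_B$, vanishing on $\Gamma_\pi$, such that $v(G(\mu))\le\eps_\pi(\mu)$. Indeed, if the $s_B$ lie in $\cO$ and their residues form a point $\gamma\in\Sigma^\pi\setminus\Gamma_\pi$, take
\[ G=\prod_B\ \prod_{\beta\in\Sigma,\ \beta\ne\gamma_B}(s_B-\beta). \]
In all other cases, one of the polynomials $\prod_{\beta\in\Sigma}(s_B-\beta)$ will serve.

By (\ref{denominator}), $G\,r_\pi^{n\sigma}$ lies in $\tB_m$. Its valuation on any arc is at least $\eps_\pi$. If $\eps_\pi=0$ this holds because it is a polynomial, and otherwise because $G$ vanishes on $\Gamma_\pi$. Lemma~\ref{lem.sym}, applied to $G\,r_\pi^{n\sigma+c_m}$, now gives
\begin{equation}\label{crude} v(\fa_m(\mu))\le\min_\pi\,\big(\eps_\pi+(c_m+D)\,v(r_\pi)\big). \end{equation}
The elements used here have weight at most $\binom m2(c_m+D)\le\frac34\,2^nD\le n\,2^n\sigma-1$.

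Given an extension $\mu^+$, choose $i\le m$ with $v(z_{m+1}-z_i)$ maximal, and enlarge $\pi$ to $\pi^+$ by putting $m+1$ in the block of $i$. Then $\eps_{\pi^+}=\eps_\pi$. Moreover $v(z_{m+1}-z_j)\le v(z_i-z_j)$ for all $j\le m$, so that $v(r_{\pi^+})\le2\,v(r_\pi)$. By (\ref{crude}),
\[ v(\fa_{m+1}(\mu^+))\le\nu_m(\mu)\le v(\fa_m(\mu)), \]
which is (C2). For a forbidden distribution, the partition into singletons makes the right-hand side of (\ref{crude}) zero. Proposition~\ref{prop.lift} and Lemma~\ref{lem.omega} give $\delta(\lambda)\le n^3\,2^n\sigma$. \qed

\section{Generic partitions}\label{sec.generic}

Assume throughout this section that $\lambda$ is generic. The preceding bound is then about $4^n$: we used polynomials of degree about $2^n$ at every stage, and each new root doubled the cost. We will save a factor of nearly $2^n$ as follows. If $j$ roots lie outside a group of colliding roots, then at most $n-j$ parts of $\lambda$ are available for that group, and they have at most $2^{n-j}$ subset sums. We therefore need a substitute for $v(r_\pi)$ which charges such a collision in proportion to $2^{-j}$.

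\subsection{Clusters}
Fix an arc of size $m$, where $2\le m\le n$. For real $\tau$, the \emph{$\tau$-clusters} are the classes of the equivalence relation $v(z_i-z_j)>\tau$ on $[m]$. A \emph{cluster} is a $\tau$-cluster for some $\tau$. The clusters form a tree under inclusion, with root $[m]$ and the singletons as leaves. A set $S$ \emph{splits} a cluster if it contains some but not all of its elements. For $|T|\ge2$, put
\[ h(T)=\min_{i,j\in T}v(z_i-z_j)\ge0. \]

Given $\emptyset\ne S\subsetneq K\subseteq[m]$, let $\mathrm{Odd}(S,K)$ be the family of sets $T\subseteq K$ for which $|T\cap S|$ and $|T\setminus S|$ are both odd. Define
\begin{equation}\label{theta}
\theta_{S,K}=2^{2-m}\sum_{T\in\mathrm{Odd}(S,K)}h(T)=\int_0^\infty\sum_C2^{|C\cap K|-m}\,d\tau,
\end{equation}
where $C$ runs over the $\tau$-clusters which meet both $S$ and $K\setminus S$. To see that the two expressions agree, note that $T$ lies in a $\tau$-cluster exactly when $\tau<h(T)$. Each cluster $C$ in the sum contains $2^{|C\cap K|-2}$ members of $\mathrm{Odd}(S,K)$, and the other clusters contain none. We abbreviate $\theta_{S,[m]}$ to $\theta_S$.

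\subsection{}
For nonempty $S\subseteq[m]$, let
\[ \Sigma_S=\{\lambda_I: |I|\ge|S|,\ \ n-|I|\ge m-|S|\},\qquad
\eps_S=\max\big(0,\ \max_{\gamma\in\Sigma_S}v(s_S-\gamma)\big). \]
If $\eps_S>0$, there is a unique set $I(S)$ such that $s_S$ has residue $\lambda_{I(S)}$, and it satisfies the two inequalities above. In particular $\eps_{[m]}=\infty$ and $I([m])=[n]$. By (\ref{generic}), for disjoint $S,S'$ we have
\begin{equation}\label{additive}
\eps_S,\ \eps_{S'},\ \eps_{S\cup S'}>0\quad\Longrightarrow\quad I(S\cup S')=I(S)\sqcup I(S').
\end{equation}
For $c\ge0$, define
\[ \nu_m^{\,c}=\min_{\emptyset\ne S\subsetneq[m]}(\eps_S+c\,\theta_S). \]
Unlike the function of \S\ref{sec.all}, this one needs no change of $c$ when a root is added.

\begin{Lemma}\label{lem.mono}\sl
If $m<n$, then $\nu_{m+1}^{\,c}(\mu^+)\le\nu_m^{\,c}(\mu)$ for every extension $\mu^+$.
\end{Lemma}
\demo Choose $i\le m$ with $v(z_{m+1}-z_i)$ maximal. Given $S$, let $S^+=S\cup\{m+1\}$ if $i\in S$, and $S^+=S$ otherwise. Then $s_{S^+}=s_S$ and $\Sigma_{S^+}\subseteq\Sigma_S$, so $\eps_{S^+}\le\eps_S$.

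A cluster which properly contains $\{m+1\}$ must contain $i$. Hence, if $S^+$ splits a $\tau$-cluster $C^+$ of $\mu^+$, then $S$ splits the $\tau$-cluster $C=C^+\cap[m]$ of $\mu$. Since $|C^+|-(m+1)\le|C|-m$, formula (\ref{theta}) gives $\theta_{S^+}\le\theta_S$. \qed

\subsection{}
It remains to show that $\nu_m^{\,c}$ is nearly attained by polynomials. Fix an integer $L\ge1$.

\begin{Proposition}\label{prop.attain}\sl
Let $c\ge0$ be a multiple of $2^n$, and let
\[ c'=(1+1/L)\,c+\tfrac34\,n^2\,2^{n+L}. \]
For every arc $\mu$ of size $m$ there is a homogeneous $f\in\fa(\nu_m^{\,c})$ with $v(f(\mu))\le\nu_m^{\,c'}(\mu)$. If $\mu$ is constant, $f$ can be taken of weight less than $c+n^2\,2^n$.
\end{Proposition}

The proof takes up \S\ref{step1}--\S\ref{step5}. All quantities refer to $\mu$, unless another arc $\mu'$ is named. We may assume that $\nu_m^{\,c'}(\mu)$ is finite; let $S_0$ be a set at which this minimum is attained.

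\subsection{Reduction to a chain}\label{step1}
For each cluster split by $S_0$, list its children as $D_1,\dots,D_k$. Let $\cT$ consist of all these children and of all the unions $D_1\cup\dots\cup D_j$. Then $\cT$ is a binary tree with root $[m]$, and its leaves are not split by $S_0$.

Suppose that $\eps_U>\eps_{S_0}$ for all $U\in\cT$. By (\ref{additive}), the sets $I(U)$ attached to the leaves form a partition of $[n]$, and $|I(U)|\ge|U|$ for each leaf. Let $I$ be the union of the $I(U)$ over the leaves contained in $S_0$. Then $\lambda_I\in\Sigma_{S_0}$ and $v(s_{S_0}-\lambda_I)>\eps_{S_0}$, which is absurd.

We may therefore choose $S\in\cT$ which is maximal subject to $\eps_S\le\eps_{S_0}$. It is the union of some, but not all, of the children of a cluster split by $S_0$. Hence the clusters split by $S$ form a chain
\[ [m]=C_0\supsetneq C_1\supsetneq\dots\supsetneq C_r\supsetneq S, \]
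in which $C_{i+1}$ is a child of $C_i$ for $i<r$. They are all split by $S_0$, so $\theta_S\le\theta_{S_0}$. By the maximality of $S$, every $\eps_{C_i}$ is positive. It is enough to find $f$ with $v(f)\le\eps_S+c'\,\theta_S$.

Write $\theta=\theta_S$, $t_i=m-|C_i|$, $h_i=h(C_i)$ and $h_{-1}=0$. By (\ref{theta}),
\[ \theta=\sum_{i=0}^r2^{-t_i}(h_i-h_{i-1}). \]
The integers $t_i$ are strictly increasing, and hence
\begin{equation}\label{sums} \sum_{i=0}^r2^{-t_i}h_i\le2\,\theta,\qquad 2^{-t_r}h_r\le\theta. \end{equation}

\subsection{Thinning the chain}
Given a residue class modulo $L$, call $i\in\{1,\dots,r\}$ \emph{marked} if the interval $(t_{i-1},t_i]$ contains an integer of that class. For a random class, $i$ is marked with probability at most $(t_i-t_{i-1})/L$. Also $(t_i-t_{i-1})\,2^{-t_i}\le\frac12\,2^{-t_{i-1}}$. By (\ref{sums}), we can thus choose the class so that
\begin{equation}\label{marked} \sum_{i\ \text{marked}}2^{-t_i}h_{i-1}\le\theta/L. \end{equation}

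Let $i_1<\dots<i_u$ be the marked indices, and put $i_0=0$, $i_{u+1}=r+1$. Define $K_j=C_{i_j}$ for $0\le j\le u$, and $K_{u+1}=S$. For $1\le j\le u+1$, the set $K_j$ is a union of children of $C_{i_j-1}$. As there is no marked index strictly between $i_{j-1}$ and $i_j$, we have
\begin{equation}\label{gap} t_{i_j-1}-t_{i_{j-1}}<L. \end{equation}
Let $\mathcal U$ be the family of the sets $K_j$ and $K_{j-1}\setminus K_j$, for $1\le j\le u+1$.

\subsection{The factor which tests the multiplicities}
Put $I_j=I(K_j)$ for $0\le j\le u$, so that $|I_j|\le n-t_{i_j}$. Define $G=G_1\cdots G_{u+1}$, where
\[ G_j=\prod_{\substack{I\subseteq I_{j-1}\\ I\ne I_j}}r_{K_j}\,(s_{K_j}-\lambda_I)\quad(1\le j\le u),\qquad
G_{u+1}=\prod_{\substack{I\subseteq I_u\\ \lambda_I\in\Sigma_S}}r_S\,(s_S-\lambda_I). \]
By (\ref{denominator}), $G$ is a homogeneous element of $\tB_m$. We claim that on every arc $\mu'$,
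\begin{equation}\label{Glower} v(G(\mu'))\ge\min_{U\in\mathcal U}\eps_U(\mu'). \end{equation}
This is clear if the minimum is $0$. Otherwise all the $s_{K_j}(\mu')$ lie in $\cO$, and by (\ref{additive}) the sets $I'_j=I(K_j)$ computed at $\mu'$ are nested. Let $j$ be the least index in $\{1,\dots,u\}$ with $I'_j\ne I_j$, or $j=u+1$ if there is none. Then $I'_j\subseteq I'_{j-1}=I_{j-1}$. Hence $s_{K_j}-\lambda_{I'_j}$ occurs in $G_j$, and its valuation at $\mu'$ is $\eps_{K_j}(\mu')$. This proves (\ref{Glower}).

Now evaluate at $\mu$. The factors $s_{K_j}-\lambda_I$ with $j\le u$ are units. Among the factors $s_S-\lambda_I$ at most one has positive valuation, and that valuation is $\eps_S$. Moreover $v(r_{K_j})\le\frac14\,m^2\,h_{i_j-1}$, and $r_{K_j}$ occurs at most $2^{\,n-t_{i_{j-1}}}$ times. Using (\ref{gap}) and (\ref{sums}),
\begin{equation}\label{Gupper}
v(G(\mu))\le\eps_S+\tfrac14\,m^2\,2^{n+L}\sum_{j=1}^{u+1}2^{-t_{i_j-1}}h_{i_j-1}\le\eps_S+\tfrac12\,n^2\,2^{n+L}\,\theta.
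\end{equation}

\subsection{The factor which measures the collisions}
Let $\pi$ be the partition of $[m]$ into the maximal clusters not split by $S$. Each $K_j$ is a union of blocks of $\pi$. For $i,i'$ in different blocks, $v(z_i-z_{i'})$ depends only on the two blocks. It is at most $h_r$, and it is smaller than the valuation of any difference of roots within either block.

A set $T\in\mathrm{Odd}(K_j,K_{j-1})$ meets at least two blocks. Choose two of them, say $B$ and $B'$, for which this valuation is least, and make the choice depend only on the set of blocks met by $T$. Let
\[ \xi_T=\frac1{|T\cap B|}\sum_{i\in T\cap B}z_i-\frac1{|T\cap B'|}\sum_{i\in T\cap B'}z_i. \]
Then $v(\xi_T)\ge h(T)$ on every arc, with equality on $\mu$. The polynomial
\[ H=\prod_{j=1}^{u+1}\ \prod_{T\in\mathrm{Odd}(K_j,K_{j-1})}\xi_T^{\;c\,2^{2-m}} \]
is symmetric within each block of $\pi$. By (\ref{theta}), it satisfies $v(H)\ge c\sum_j\theta_{K_j,K_{j-1}}$ on every arc, with equality on $\mu$.

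Let $C$ be a cluster of an arbitrary arc $\mu'$, and suppose that it is split by some $U\in\mathcal U$. Then $C$ is contained neither in $K_{u+1}$ nor in any $K_{j-1}\setminus K_j$. If $j$ is the least index with $C\not\subseteq K_j$, then $C$ lies in $K_{j-1}$, and meets both $K_j$ and $K_{j-1}\setminus K_j$. It thus contributes $2^{|C|-m}$ to the integrand of $\theta_{K_j,K_{j-1}}$. Consequently,
\begin{equation}\label{Hlower} v(H(\mu'))\ge c\,\theta_U(\mu')\qquad\text{for all }U\in\mathcal U. \end{equation}

On $\mu$ itself, the clusters meeting both $K_j$ and $K_{j-1}\setminus K_j$ are the $C_i$ with $i<i_j$. Those with $i<i_{j-1}$ contain $K_{j-1}$. Hence
\[ \theta_{K_j,K_{j-1}}=2^{-t_{i_{j-1}}}\,h_{i_{j-1}-1}+\sum_{i_{j-1}\le i<i_j}2^{-t_i}(h_i-h_{i-1}). \]
Summing over $j$ and using (\ref{marked}), we obtain
\begin{equation}\label{Hupper} v(H(\mu))\le(1+1/L)\,c\,\theta. \end{equation}

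\subsection{}\label{step5}
By (\ref{Glower}) and (\ref{Hlower}), we have $v(GH)\ge\nu_m^{\,c}$ on every arc. The product $GH$ is homogeneous, and symmetric within each block of $\pi$. By (\ref{sums}),
\[ v(r_\pi(\mu))\le\tbinom m2\,h_r\le\tfrac14\,n^2\,2^{n+L}\,\theta. \]
Lemma~\ref{lem.sym}, together with (\ref{Gupper}) and (\ref{Hupper}), now gives $f\in\fa(\nu_m^{\,c})$ such that $v(f(\mu))\le\eps_S+c'\theta$.

If $\mu$ is constant, then $r=u=0$. In this case $H$ has weight $c$, and $G$ has weight at most $\frac14\,m^2\,2^n$. Hence $f$ has weight at most $c+\frac14\,m^2\,2^n+\binom m2<c+n^2\,2^n$. Proposition~\ref{prop.attain} is proved. \qed

\subsection{Proof of Theorem~\ref{thm.main}}
Put $c_n=0$. For $2\le m<n$, let $c_m$ be the least multiple of $2^n$ which is at least $(c_{m+1})'$. Define $\fa_m=\fa(\nu_m^{\,c_m})$.

At a distribution $(z_1,\dots,z_n;\lambda_1,\dots,\lambda_n)$ every $\eps_S$ is infinite, which gives (C1). Proposition~\ref{prop.attain} and Lemma~\ref{lem.mono} give (C2):
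\[ v(\fa_{m+1}(\mu^+))\le\nu_{m+1}^{\,c_m}(\mu^+)\le\nu_m^{\,c_m}(\mu)\le v(\fa_m(\mu)). \]

At a forbidden distribution all the $\theta_S$ are zero. Some $\eps_S$ is zero as well, since otherwise (\ref{additive}) would show that the sets $I(\{i\})$ form a partition of $[n]$, with $s_i=\lambda_{I(\{i\})}$. By Proposition~\ref{prop.attain}, some homogeneous element of $\fa_m$ of weight less than $c_m+n^2\,2^n$ does not vanish there.

Since $c_m\le(1+1/L)\,c_{m+1}+n^2\,2^{n+L}$, we have
\[ c_m\le n^2\,2^{n+L}\,L\,(\exp(n/L)-1). \]
Now take $L=\lceil\sqrt n\,\rceil$. Proposition~\ref{prop.lift} gives
\begin{equation}\label{omega.bound}
\omega(\lambda)\le n^4\,L\;2^L\exp(n/L)\;2^n\le2\,n^5\,6^{\sqrt n}\;2^n,
\end{equation}
and Lemma~\ref{lem.omega} completes the proof. \qed

\section{Power sums and forms in several variables}

\subsection{Proof of Theorem~\ref{thm.sums}}\label{sec.sums}
Condition (\ref{generic}) implies that $\lambda_I\ne0$ for nonempty $I$, and it is inherited by subsequences of $\lambda$. Hence (\ref{omega.bound}) applies to all subsequences with at least two terms. Here we write $p_k$ also for $\sum\lambda_jz_j^k\in A_\lambda$.

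Let $\lambda^{(i)}$ be obtained by deleting $\lambda_i$. If $n\ge3$, the distribution $(1,0;-\lambda_i,d)$ is forbidden for $\lambda^{(i)}$, and its power sums are all equal to $-\lambda_i$. So there is a relation $\Phi_i$ for $\lambda^{(i)}$, of weight at most $2\,n^5\,6^{\sqrt n}\,2^n$, such that $\Phi_i(-\lambda_i,-\lambda_i,\dots)\ne0$. If $n=2$, take $\Phi_i=p_1^2-(d-\lambda_i)\,p_2$.

The homogeneous polynomial
\[ \chi(x)=\prod_{i=1}^n\Phi_i(p_1-\lambda_ix,\ p_2-\lambda_ix^2,\ \dots)\in A_\lambda[x] \]
has degree $D\le2\,n^6\,6^{\sqrt n}\,2^n$ in $x$, and its leading coefficient is a nonzero constant. Its $i$-th factor vanishes at $x=z_i$. For $k\ge1$, the identity $\sum_j\lambda_jz_j^k\,\chi(z_j)=0$ therefore expresses $p_{D+k}$ through earlier power sums.

Conversely, suppose that $p_k$ is a polynomial in $p_1,\dots,p_{k-1}$ within $A_\lambda$. We may take it homogeneous, so that each monomial has between $2$ and $k$ factors. Putting $z_j=1$ for $j\in I$ and $z_j=0$ otherwise makes every power sum equal to $\lambda_I$. Thus a polynomial of the form $s+s^2(\cdots)$, of degree $\le k$, has $2^n$ roots. Hence $k\ge2^n$, and so $g(\lambda)\ge2^n-1$. \qed

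\subsection{}\label{sec.transfer}
The transfer principle of Clebsch, which is applied to Hilbert's covariant in \cite[\S 6]{AC1}, carries Theorem~\ref{thm.main} over to any number of variables.

\begin{Proposition}\sl
Let $\lambda$ be a generic partition and $N\ge2$. The least degree of equations which define the set of products $L_1^{\lambda_1}\cdots L_n^{\lambda_n}$ of linear forms in $N$ variables is $\delta(\lambda)$.
\end{Proposition}
\demo Such equations, restricted to forms in $x_1,x_2$ alone, define $X_\lambda$. Hence the degree is at least $\delta(\lambda)$.

Conversely, require the restriction of an $N$-ary form $F$ to every line to satisfy the equations of $X_\lambda$. These conditions have degree $\le\delta(\lambda)$ in $F$, and the products in question satisfy them. If a nonzero $F$ satisfies them, then its multiplicities on a general line are $\lambda_{I_1},\dots,\lambda_{I_m}$ for some partition of $[n]$. These numbers are distinct, whereas an irreducible factor of order $\ge2$ would give two equal ones. Hence $F$ is a product of linear forms with these multiplicities. \qed

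\subsection{}
Our upper bounds for $X_\lambda$ concern set-theoretic equations. We have not shown that the ideal of a generic $X_\lambda$ is generated in degree $2^{n+o(n)}$. Nor do we know whether the factor $2\,n^5\,6^{\sqrt n}$ is needed at all. The lower bound of Theorem~\ref{thm.all} is attained in the examples of \S\ref{intro.examples}, and also for $(3,2,2)$, whose ideal is generated by sextics (see \cite[\S 3.1]{Ch}). It seems reasonable to ask whether $\delta(\lambda)\le2^n$ for every partition with $n$ parts.

\end{document}
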